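\documentclass{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\T}{\top}
\newcommand{\tO}{\widetilde O}
\newcommand{\tC}{\widetilde C}
\newcommand{\one}{\mathbf 1}
\newcommand{\bw}{\bar w}

\title{Factoring Powers of SDD Matrices:\\ Condition-Free Algorithms and the Cost of Accuracy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For an $n\times n$ SDDM matrix $M$ with $m$ nonzeros and condition number $\kappa$, and for $|p|\le1$, Cheng, Cheng, Liu, Peng and Teng compute a square factor $\tC\tC^\T\approx_\epsilon M^p$ in work $m\,\mathrm{polylog}(n\kappa/\epsilon)/\epsilon^4$. They ask whether the dependence on $\epsilon$ can be made logarithmic.

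We give two parallel algorithms, both valid for all positive definite SDD matrices. The first covers every $p>-2$ and uses $\tO(m\log^3(1/\epsilon))$ real operations, with no dependence on $\kappa$. The second covers every rational $p$. With $L=\log(n\kappa/\epsilon)$, it uses $\tO(mL\log\kappa)$ operations on $L$-bit words, which answers the question on the word RAM, or $\tO(mL^2\log\kappa)$ operations on words of logarithmic length. For non-integer $p$ we show that these two bounds admit no polynomial improvement unless the girth of a sparse directed graph can be found in truly subquadratic time. The first algorithm also yields exact samples from $\mathcal N(0,M^p)$ in expected work $m\,\mathrm{polylog}(n)$.
\end{abstract}

\section{Introduction}

A factorization $\Sigma=CC^\T$ turns a standard Gaussian vector $z$ into a sample $Cz$ with covariance $\Sigma$. In many models on graphs, $\Sigma$ is a power $M^p$ of a sparse symmetric diagonally dominant (SDD) matrix. The exponent $p=-1$ gives Gaussian Markov random fields, and other exponents give fractional and Mat\'ern fields. As $M^p$ is usually dense, the factor has to be an operator that can be applied quickly.

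Cheng, Cheng, Liu, Peng and Teng~\cite{CCLPT14} constructed such operators for SDDM matrices and $|p|\le 1$, in polylogarithmic depth and work $O(m\log^{c_1}n\log^{c_2}(\kappa/\epsilon)/\epsilon^4)$. For $p=-1$ they reduced the cost of accuracy to $\log(1/\epsilon)$, and they left the same improvement open for general $p$. Combining their refinement step with sparsified Cholesky factorization~\cite{KLPSS16,SZ23} removes $\kappa$ from the case $p=-1$ as well. This suggests a stronger form of their question.
\begin{quote}
\emph{Can every power $M^p$ be factored in work $m\,\mathrm{polylog}(n)\log(1/\epsilon)$, whatever the condition number?}
\end{quote}

Subsequent work treated integer roots by sparsifying random-walk polynomials~\cite{CCLPT15}, and square roots by reduction to linear systems~\cite{JSS18}. The best bound we know for general $p$ comes from rational approximation. The function $x^p$ can be approximated on $[1,\kappa]$ using $O(\log\kappa\log(1/\epsilon))$ poles~\cite{HHT08} (see also~\cite{BP15}), and each real negative pole can be handed to an SDD solver, as in~\cite{OSV12}. This takes at least of the order of $m\log\kappa\log^2(1/\epsilon)$ operations.

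\subsection{Our Contributions}

Below, $\tO$ hides powers of $\log n$ and of the logarithm of the number of digits.
\begin{enumerate}
\item \textbf{No condition number} (Theorem~\ref{thm:free}). For every $p>-2$, an $n\times n$ factor can be built and applied in $\tO(m\log^3(1/\epsilon))$ real operations and depth $\tO(\log(1/\epsilon))$. As a consequence, $\mathcal N(0,M^p)$ can be sampled exactly in expected work $\tO(m)$. An extension to any $p<-2$ would solve SDD systems to arbitrary accuracy at a cost independent of that accuracy.

\item \textbf{One factor of $\log(1/\epsilon)$} (Theorem~\ref{thm:word}). Let $L=\log(n\kappa/\epsilon)$, the precision at which the output is written. For every rational $p$, the factor $M^{p/2}$ can be applied in $\tO(mL^2\log\kappa/W)$ operations on $W$-bit words, for $W\le L$. At $W=L$ this is $\tO(m\log\kappa\log(\kappa/\epsilon))$.

\item \textbf{A matching conditional lower bound} (Theorem~\ref{thm:lower}). For non-integer $p$, a polynomial improvement of the second bound would give a truly subquadratic algorithm for directed girth. That would refute the $k$-Cycle Hypothesis~\cite{AHRVW19}. Under this hypothesis, a bound free of $\kappa$ needs $m\log^{3-o(1)}(1/\epsilon)$ operations on short words, and $m\log^{2-o(1)}(1/\epsilon)$ on words of $\log(1/\epsilon)$ bits.
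\end{enumerate}
Thus each half of the quoted question can be achieved separately, but on a word RAM they conditionally cannot be achieved together.

Three qualifications are in order. The second result uses bitwise operations, and we do not settle whether one factor of $\log(1/\epsilon)$ suffices with arithmetic operations alone. We do not improve the known bound for approximately factoring an SDDM matrix at $p=-1$. Finally, the third result is a reduction, and other fine-grained hypotheses have recently been refuted~\cite{AV26}. It applies to unrestricted algorithms, whereas the unconditional bounds of~\cite{MS23,DEM26} count queries.

\section{Background and Notation}

A symmetric matrix is SDD if $M_{ii}\ge\sum_{j\ne i}|M_{ij}|$ for all $i$. It is SDDM if it is also positive definite with nonpositive off-diagonal entries. Input matrices are always positive definite, with $m\ge n\ge2$, and $\epsilon\le1/2$. Norms are Euclidean or spectral unless marked otherwise. We write $X\approx_\epsilon Y$ for $e^{-\epsilon}X\preceq Y\preceq e^\epsilon X$, and put
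\[
\ell=\lceil\log_2(n/\epsilon)\rceil,\qquad L=\lceil\log_2(n\kappa/\epsilon)\rceil .
\]
Exponents of $M$ are fixed, and constants may depend on them.

We use two models of parallel computation. In the \emph{real model}, arithmetic, comparisons and the scalar functions $\lfloor\log_2x\rfloor$ and $2^x$ have unit cost, and $\tO$ hides powers of $\log(n\ell)$. The two functions are used only to determine scales and scalar coefficients. In the \emph{word model}, numbers are in fixed point, the usual arithmetic, shift and bitwise operations on words have unit cost, and $\tO$ hides powers of $\log(nL)$.

We call $\tC$ \emph{$\epsilon$-accurate for $M^a$} if $\|M^{-a}\tC-I\|\le\epsilon$. The singular values of $M^{-a}\tC$ then lie in $[1-\epsilon,1+\epsilon]$, so $\tC\tC^\T\approx_{3\epsilon}M^{2a}$.

An SDD matrix with nonpositive off-diagonal entries is the matrix of a \emph{network} on vertices $1,\dots,n$ and a ground vertex $0$. The edge $ij$ has weight $-M_{ij}$, and the edge $i0$ has weight $\sum_jM_{ij}$. There are at most $m$ edges of positive weight, and
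\[
M=\sum_ew_e\chi_e\chi_e^\T,
\]
where $\chi_e$ is the signed incidence vector without the ground coordinate. The matrix is SDDM exactly when the network is connected.

\begin{fact}\label{fact:basic}
\begin{enumerate}
\item[a.] If $A\succeq0$, $\|u\|=1$ and $0\le\theta\le1$, then $\|A^\theta u\|\le\|Au\|^\theta$.
\item[b.] In a connected network, $w_e|\chi_e^\T M^{-1}z|\le\|z\|_1$ and $w_e|\chi_e^\T M^{-1}\chi_f|\le1$ for all edges $e,f$.
\item[c.] In any network, consider the components formed by the edges of weight at least $w$. Let $P$ be the orthogonal projection onto the span of the indicators of those that avoid the ground. Then $M\succeq(w/n^2)(I-P)$.
\end{enumerate}
\end{fact}
\begin{proof}
Part a is Jensen's inequality. For b, an electrical flow is acyclic, so no edge carries more than the total supply. For c, put $v_0=0$. Each coordinate of $(I-P)v$ is bounded by the variation of $v$ along a path of at most $n$ edges of weight at least $w$. By Cauchy--Schwarz its square is at most $n\,v^\T Mv/w$.
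\end{proof}

\begin{fact}[Sachdeva and Zhao~\cite{SZ23}]\label{fact:solver}
Let $A\succeq I$ be SDDM with $N$ nonzeros. After randomized preprocessing in work $N\,\mathrm{polylog}N$ and depth $\mathrm{polylog}N$, which succeeds with high probability, one can apply a symmetric linear operator $Z$ with $\|Z-A^{-1}\|\le2^{-d}$ in work $dN\,\mathrm{polylog}N$ and depth $d\,\mathrm{polylog}N$. These bounds are in the real model and do not depend on the weights.
\end{fact}
Their result is stated for connected Laplacians. It applies here because $A^{-1}=E\mathcal L^+E^\T$, where $\mathcal L$ is the Laplacian of the network and $E=[\,I\ \ {-\one}\,]$.

\section{Overview}

Both algorithms start from the classical formula~\cite{Bal60}
\begin{equation}\label{eq:int}
M^{-\alpha}=c_\alpha\int_0^\infty t^{-\alpha}(M+tI)^{-1}\,dt,\qquad c_\alpha=\frac{\sin\pi\alpha}{\pi},\quad0<\alpha<1 .
\end{equation}
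On each dyadic interval we interpolate the resolvent in $t$. The following lemma is proved in Appendix~\ref{app:interp}.

\begin{lemma}[Interpolation]\label{lem:interp}
Let $q$ be a power of two, let $\tau_j=\frac32+\frac j{2q}$ for $1\le j\le q$, and let $\phi_j$ be the Lagrange polynomials of these nodes. If $x\ge0$ and $\tau\in[1,2]$, or if $x\ge2$ and $\tau\in[0,2]$, then
\[
\Big|\frac1{x+\tau}-\sum_j\frac{\phi_j(\tau)}{x+\tau_j}\Big|\le\frac{2^{-q}}{x+\tau}.
\]
Moreover, $\sum_j|\phi_j(\tau)|\le2^{5q}$ on $[0,2]$.
\end{lemma}

The factor $\log\kappa$ arises because every edge takes part in every interval. To avoid this, at shift $t$ we contract the edges much heavier than $t$ and delete those much lighter. This device is familiar from weighted graph algorithms, for example~\cite{KS92}. Here its error must remain small after multiplication by $M^\alpha$, which can be arbitrarily large on the contracted directions. Section~\ref{sec:windows} controls it through the bound on currents in Fact~\ref{fact:basic}b.

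\begin{lemma}[Weight Windows]\label{lem:windows}
Fix $0<\alpha<1$ and let $M$ be SDDM. In the real model one can construct, with high probability, a symmetric operator that is $\epsilon$-accurate for $M^{-\alpha}$. The construction and each product take work $\tO(m\ell^3)$ and depth $\tO(\ell)$.
\end{lemma}

\begin{theorem}[Condition-Free Factorization]\label{thm:free}
Fix $p>-2$ and let $M$ be SDD. In the real model one can construct, with high probability, an $n\times n$ operator $\tC$ with $\tC\tC^\T\approx_\epsilon M^p$. The construction, and each product with $\tC$ or $\tC^\T$, take work $\tO(m\log^3(1/\epsilon))$ and depth $\tO(\log(1/\epsilon))$.
\end{theorem}
\begin{proof}
Write $p/2=j-\alpha$ with an integer $j\ge0$ and $0\le\alpha<1$. If $\alpha=0$, take $M^j$. Otherwise Lemma~\ref{lem:windows}, which extends to SDD matrices by Appendix~\ref{app:sdd}, gives an operator $C'$ that is $(\epsilon/3)$-accurate for $M^{-\alpha}$. Then $\tC=M^jC'$ is $(\epsilon/3)$-accurate for $M^{p/2}$.
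\end{proof}

Appendix~\ref{app:threshold} explains the threshold at $-2$. Because the cost is polynomial in the number of digits, rejection sampling can remove the error altogether, as we show in Appendix~\ref{app:exact}.

\begin{corollary}[Exact Sampling]\label{cor:exact}
Fix $p>-2$ and let $M$ be SDD. After preprocessing in work $\tO(m)$ and depth $\tO(1)$, which succeeds with high probability, one can draw independent samples whose law is exactly $\mathcal N(0,M^p)$. In expectation, each takes work $\tO(m)$ and depth $\tO(1)$ in the real model, and uses $n+2+O(1/n)$ standard Gaussians besides the solver's random choices.
\end{corollary}

Our second algorithm solves all $q$ systems of one interval together, one in each bit position of a word. It needs a solver that is a single Boolean circuit for all these systems, of size nearly linear in the number of digits even when the weights are exponentially spread. Section~\ref{sec:circuit} builds one.

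\begin{lemma}[Solver Circuit]\label{lem:circuit}
Let a connected network with at most $m$ edges, possibly parallel, have reference weights $\bw_e\in[2^{-L},2^L]$ that are powers of four, where $L\ge\log_2m$. One can construct a Boolean circuit of size $\tO(mL)$ and depth $\tO(L)$ with the following property. Given weights $w_e\in[\bw_e,4\bw_e]$ and a vector $x$ with $\|x\|\le1$, all with $O(L)$ bits per entry, it returns $(\sum_ew_e\chi_e\chi_e^\T)^{-1}x$ with error at most $2^{-L}$. The construction takes work $\tO(mL)$ and depth $\tO(L)$ on $O(\log(mL))$-bit words, and fails with probability at most $(mL)^{-10}$.
\end{lemma}

\begin{theorem}[Logarithmic Cost of Accuracy]\label{thm:word}
Fix a rational number $a$. Let $M$ be SDD with $I\preceq M\preceq\kappa I$, where $\kappa\ge2$, let $\|x\|\le1$, and let all entries have $O(L)$ bits. On words of $\Theta(W)$ bits, where $\log(nL)\lesssim W\le L$, one can compute with high probability a vector $y$ with $\|y-M^ax\|\le\epsilon$ in
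\[
\text{work }\ \tO\big(mL^2\log\kappa/W\big)\qquad\text{and depth }\ \tO(L).
\]
The algorithm uses a table of scalars that depends only on $a$ and $L$, and is computed once in time $L^{O(1)}$.
\end{theorem}
For the factorization problem take $a=p/2$ and error $\epsilon\kappa^{-|a|}$. This gives $\|M^{-p/2}y-x\|\le\epsilon$ and changes $L$ by a constant factor.

\begin{proof}
Let $q=\Theta(L)$ be a sufficiently large power of two. Since $M^a$ is a product of a constant number of factors $M$, $M^{-1}$ and $M^{-\alpha}$, it suffices to apply each with error $2^{-cL}$, for a large constant $c$. A product with $M$ takes work $\tO(mL/W)$ by fast integer multiplication.

For $M^{-\alpha}$, let $K=\lceil\log_2\kappa\rceil+1$. The part $t\ge2^K$ of the integral in \eqref{eq:int} equals
\[
2^{-K\alpha}\sum_{i\ge0}\frac{(-M/2^K)^i}{\alpha+i}.
\]
We evaluate $O(L)$ terms by Horner's rule, in work $\tO(mL^2/W)$. For the remaining part, apply Lemma~\ref{lem:interp} with $t=2^k\tau$. Here $\tau$ ranges over $J_k=[1,2]$ for $0\le k<K$, and over $J_{-1}=[0,2]$ for $k=-1$. Up to relative error $2^{-q}$ on every eigenvalue, the result is
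\begin{equation}\label{eq:sum}
\sum_{k=-1}^{K-1}\sum_{j=1}^q\omega_{kj}(M+2^k\tau_jI)^{-1},\qquad
\omega_{kj}=2^{k(1-\alpha)}\int_{J_k}\tau^{-\alpha}\phi_j(\tau)\,d\tau .
\end{equation}
Likewise $\sum_j\phi_j(0)(M+\frac12\tau_jI)^{-1}$ approximates $M^{-1}$. All coefficients are at most $2^{O(L)}$ in absolute value, so $O(L)$ digits of each solution suffice.

Fix $k$. By Appendix~\ref{app:sdd}, the $q$ systems reduce to SDDM systems on one network with $O(m)$ edges. They differ only in the weight $2^k\tau_j\in[2^k,2^{k+1}]$ of an extra edge from each vertex to the ground. They therefore share reference weights, and one circuit from Lemma~\ref{lem:circuit} serves them all. Append a multiplier to it, with $\omega_{kj}$ as a further input.

Now evaluate this circuit by bit slicing~\cite{Bih97}. Each wire stores its $q$ values in $O(L/W)$ words, and each gate is a bitwise operation. The bits of $M$ and $x$ are copied to all positions, and the scalars are tabulated in sliced form. To sum over $j$, repeat $\log_2q$ times: shift the upper half of the positions onto the lower half, and run a sliced adder on each coordinate. The work is $\tO(mL)\cdot O(L/W)$ for each of the $O(\log\kappa)$ values of $k$, which run in parallel.
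\end{proof}

For the lower bound we show that one product with $M^p$ can do the work of about $L^2\log\kappa$ graph searches. The integral \eqref{eq:int} carries $L\log\kappa$ signals that can be told apart with $L$ digits, and each signal has room for $L$ digits of data. Section~\ref{sec:lower} proves the following.

\begin{lemma}[Counting Walks]\label{lem:walks}
Fix a rational non-integer $p$. Let $G$ be the adjacency matrix of a directed graph with $s\geq 2$ vertices and arcs in total. Let $h\ge1$ and $r\ge R\ge1$ be integers, with $r$ a power of two and $r^5\le s$. Put $b=hr\lceil\log_2(hs)\rceil$, and let $\mathcal V$ be a list of $r^2R$ vertices.

There are an SDDM matrix $M$, with $O(hs)$ nonzeros and spectrum in $[1,2^{4R}]$, and a vector $x$ with $\|x\|\le1$, both with $O(b)$-bit entries, such that $O(hb)$ digits of the entries of $M^px$ determine $(G^h)_{uv}$ for all $u,v\in\mathcal V$. Building the instance and decoding take time $h^3sb\,\mathrm{polylog}(hs)+b^{O(1)}$.
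\end{lemma}

The $k$-Cycle Hypothesis~\cite{AHRVW19} asserts that there is no $\eta>0$ such that, for every fixed $k$, directed $k$-cycles in graphs of size $s$ can be detected in time $O(s^{2-\eta})$. As usual we allow randomized algorithms, on words of logarithmic length.

\begin{theorem}[Conditional Optimality]\label{thm:lower}
Fix a rational non-integer $p$. There is $\gamma_0>0$ such that the following holds for all $0<\gamma\le\gamma_0$, $0\le\beta\le\gamma$ and $\delta>0$. Consider SDDM matrices with at most $m$ nonzeros and spectrum in $[1,\kappa]$, where $\log_2\kappa\le4m^\beta$, and vectors with $\|x\|\le1$, all entries having at most $m^\gamma$ bits. Suppose $M^px$ can be computed with error $2^{-m^\gamma}$, with probability $2/3$, in time
\[
O\big(m^{1+2\gamma+\beta-\delta}\big)
\]
on $O(\log m)$-bit words. Then, for some $\eta>0$, the girth of a directed graph of size $s$ can be computed in randomized time $s^{2-\eta}\,\mathrm{polylog}\,s$, and the $k$-Cycle Hypothesis is false.
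\end{theorem}
On these instances Theorem~\ref{thm:word} takes time $\tO(m^{1+2\gamma+\beta})$. The lower bound covers any factorization that supports products with $\tC$ and $\tC^\T$, because $\|\tC\tC^\T-M^p\|\le2\epsilon\kappa^{|p|}$. It also covers longer words, since an operation on $W$ bits can be simulated in time $\tO(W)$. The case $\beta=\gamma$ gives the statements about $\kappa$-free bounds in the introduction.

\begin{proof}
Assume $\delta\le\gamma/2$, and put $\eta=\delta/12$. Take $m=\Theta(s^{1+\eta})$ large enough to bound the number of nonzeros in Lemma~\ref{lem:walks} for all $h\le s^\eta$. Let $r$ be the largest power of two not exceeding $m^{\gamma-3\eta}$, and let $R=\min(r,\lfloor m^\beta\rfloor)$. Then
\[
hb=o(m^\gamma),\qquad r^2R=\Omega(m^{2\gamma+\beta-9\eta}).
\]
If $\gamma_0$ is small, then $r^5\le s$ and the term $b^{O(1)}$ is $O(m)$. Building and decoding then take time $\tO(m^{1+\gamma+\eta})$, which is within the bound assumed for one call. We repeat each call $O(\log s)$ times and take coordinatewise medians.

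Cover the vertices by lists of length $r^2R$, and apply the lemma to every list and every $h\le s^\eta$. This is $O(m/(r^2R))$ applications, so we obtain the diagonals of all these powers $G^h$ in time
\[
\tO(m^{2-\delta+9\eta})\le\tO(s^{2-\eta}).
\]
This finds the girth if it is at most $s^\eta$. Otherwise a random set of $\tO(s^{1-\eta})$ vertices meets a shortest cycle, if there is one, with high probability. Breadth-first search from these vertices finds it.

Finally, to detect a $k$-cycle, colour the vertices randomly by $\mathbb Z_k$ and keep the arcs that increase the colour by one. A given $k$-cycle survives with probability at least $k^{-k}$, and the girth is then exactly $k$.
\end{proof}

\section{Weight Windows: Construction and Analysis}\label{sec:windows}

This section proves Lemma~\ref{lem:windows}. Let $\theta=\min(1/2,1-\alpha)$ and $\Gamma=2^g$, for a positive integer $g$ chosen below. At scale $k\in\mathbb Z$, call an edge \emph{heavy} if $w_e>2^k\Gamma$, \emph{light} if $w_e\le2^k/\Gamma$, and \emph{active} otherwise. Each edge is active at exactly $2g$ scales.

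A \emph{cluster} at scale $k$ is a component of the heavy edges that avoids the ground, possibly a single vertex. Let $P_k=\sum_S\one_S\one_S^\T/|S|$, summed over these clusters, and let $M_k$ be the matrix of the active edges. For $2^k\le t<2^{k+1}$, we replace the resolvent by
\[
R(t)=P_k(P_kM_kP_k+tI)^{-1}P_k .
\]

\subsection{Error of the Windows}

\begin{lemma}\label{lem:local}
Let $w_-$ be the largest light weight at scale $k$, and $w_+$ the smallest heavy weight, with the values $0$ and $\infty$ if there is no such edge. For $2^k\le t<2^{k+1}$,
\[
\big\|M^\alpha\big(R(t)-(M+tI)^{-1}\big)\big\|\le3m^3t^{\alpha-1}\Big(\frac{w_-}t+\Big(\frac t{w_+}\Big)^\theta\Big).
\]
\end{lemma}
\begin{proof}
Let $\|z\|=1$, $y=R(t)z$ and $P=P_k$. Then $\|y\|\le1/t$, $Py=y$ and $P(M_k+tI)y=Pz$. Since $\chi_e^\T y=0$ on heavy edges,
\begin{equation}\label{eq:res}
y-(M+tI)^{-1}z=(M+tI)^{-1}\big[M_{\rm light}\,y+(I-P)(M_ky-z)\big].
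\end{equation}
We have $\|M_{\rm light}y\|\le2mw_-/t$ and $\lambda^\alpha/(\lambda+t)\le t^{\alpha-1}$ for all $\lambda>0$. This accounts for the first term.

For the second term, contract the heavy edges, delete the light ones, and join each cluster $S$ to the ground with weight $t|S|$. The values of $y$ on the clusters are the potentials in this network when current $\one_S^\T z$ enters at $S$. By Fact~\ref{fact:basic}b, every active edge carries current at most $\|z\|_1\le\sqrt n$. Hence
\[
\|M_ky-z\|\le3m\sqrt n,
\]
independently of $\Gamma$.

If there is no heavy edge, then $P=I$ and we are done. Otherwise Fact~\ref{fact:basic}c gives $\|M^{-1/2}(I-P)\|\le n/\sqrt{w_+}$, and then Fact~\ref{fact:basic}a gives $\|M^{-\theta}(I-P)\|\le(n^2/w_+)^\theta$. As $\alpha+\theta\le1$, we have $\lambda^\alpha/(\lambda+t)\le t^{\alpha+\theta-1}\lambda^{-\theta}$. After multiplication by $M^\alpha$, the second term of \eqref{eq:res} therefore has norm at most $3mn^{3/2}t^{\alpha-1}(t/w_+)^\theta$.
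\end{proof}

Define $C_0=c_\alpha\int_0^\infty t^{-\alpha}R(t)\,dt$. This converges, since $R(t)=0$ for small $t$ and $R(t)=I/t$ for large $t$. An edge can be light only if $t\ge\Gamma w_e$, and heavy only if $t\le2w_e/\Gamma$. Charging the errors to the edges gives
\[
\|M^\alpha C_0-I\|\le3m^3\sum_e\Big(\int_{\Gamma w_e}^\infty\frac{w_e}{t}\frac{dt}t+\int_0^{2w_e/\Gamma}\Big(\frac t{w_e}\Big)^\theta\frac{dt}t\Big)\le\frac{9m^4}{\theta\,\Gamma^\theta}.
\]
We choose $g=O(\ell)$ to make this at most $\epsilon/2$.

\subsection{Reduction to Small Systems}

Let the columns of $U_k$ be the indicators of the clusters at scale $k$ that contain an endpoint of an active edge. Put
\[
D_k=U_k^\T U_k\succeq I,\qquad A_k=2^{-k}U_k^\T M_kU_k .
\]
For $\tau\in[1,2]$ the matrix $A_k+\tau D_k$ is SDDM, and these matrices have $O(mg)$ nonzeros in total over all $k$. On the indicator of any other cluster, $R(t)$ acts as $1/t$. So for $t=2^k\tau$,
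\[
R(t)=P_k/t+2^{-k}U_k\big[(A_k+\tau D_k)^{-1}-(\tau D_k)^{-1}\big]U_k^\T .
\]
A set $S$ that is ever a cluster is one for an interval of scales $k_1\le k<k_2$, where $k_1$ is finite and $k_2\le\infty$. Write $\gamma_S=(2^{-\alpha k_1}-2^{-\alpha k_2})/\alpha$. Integration gives
\begin{equation}\label{eq:flat}
\frac{C_0}{c_\alpha}=\sum_S\gamma_S\frac{\one_S\one_S^\T}{|S|}+\sum_k2^{-k\alpha}U_k\Big(X_k-\frac{1-2^{-\alpha}}\alpha D_k^{-1}\Big)U_k^\T,
\end{equation}
where $X_k=\int_1^2\tau^{-\alpha}(A_k+\tau D_k)^{-1}d\tau$. The second sum has at most $2gm$ nonempty terms.

We define $\tC$ by replacing $X_k$ in \eqref{eq:flat} with
\begin{equation}\label{eq:Z}
\widetilde X_k=\sum_{j=1}^q\Big(\int_1^2\tau^{-\alpha}\phi_j(\tau)\,d\tau\Big)Z_{kj},
\qquad\text{where }\ \|Z_{kj}-(A_k+\tau_jD_k)^{-1}\|\le2^{-6q}.
\end{equation}
Lemma~\ref{lem:interp}, applied to the eigenvalues of $D_k^{-1/2}A_kD_k^{-1/2}$, shows that $\|\widetilde X_k-X_k\|\le2^{1-q}$. A unit vector $u$ in the range of $P_k$ has $\|Mu\|\le2m2^k\Gamma$, because heavy edges contribute nothing. Since $\|U_k\|\le\sqrt n$, Fact~\ref{fact:basic}a gives $\|M^\alpha U_k\|\le\sqrt n\,(2m2^k\Gamma)^\alpha$. The factors $2^{k\alpha}$ cancel, and
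\[
\|M^\alpha(\tC-C_0)\|\le2gm\cdot2mn\Gamma\cdot2^{1-q}\le\epsilon/2
\]
for a suitable $q=O(\ell)$. Thus $\tC$ is $\epsilon$-accurate for $M^{-\alpha}$.

\subsection{Work and Depth}

Merge the vertices along edges in decreasing order of weight, and record the merges in a binary tree. This single-linkage tree can be built in work $\tO(m)$ and depth $\tO(1)$~\cite{DDGG24}. Label each internal node by the weight of its merge, and each leaf by $\infty$. A node is a cluster at scale $k$ exactly when it avoids the ground, its label exceeds $2^k\Gamma$, and its parent's label does not.

Hence there are $O(n)$ distinct clusters, and each $\gamma_S$ is read off two labels. For every edge and each of its $2g$ active scales, binary search along ancestor pointers finds the clusters of its endpoints. Sorting these records produces all $A_k$ and $D_k$ in work $\tO(mg)$. Scales without active edges are never visited.

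In the leaf order of the tree every cluster is an interval. One prefix sum therefore gives constant-time access to every $\one_S^\T z$, and another evaluates any linear combination of the vectors $\one_S$. The coefficients in \eqref{eq:Z} are obtained by expanding the polynomials, in work $O(q^3)$ and depth $O(q)$.

Finally, apply Fact~\ref{fact:solver} with $d=6q$ to the direct sum of all $A_k+\tau_jD_k$, which has $O(mgq)$ nonzeros, treating the blocks separately. The operator for a block can be checked on random sign vectors, as explained after Fact~\ref{fact:PS}, so $O(\log(n\ell))$ attempts per block make all blocks succeed with high probability. The total work is $\tO(mgq^2)=\tO(m\ell^3)$, and the depth is $\tO(\ell)$. This proves Lemma~\ref{lem:windows}. \qed

\section{Iterative Refinement as a Boolean Circuit}\label{sec:circuit}

This section proves Lemma~\ref{lem:circuit}. Call a circuit with gates $u\leftarrow c_1u_1+c_2u_2$ \emph{tame} if it has size $\tO(m)$, depth $\tO(1)$, and coefficients of absolute value $m^{O(1)}$. Tameness is preserved by transposition and by $\tO(1)$ sums and compositions.

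On inputs of norm $m^{O(1)}$, the intermediate values of a tame circuit and its amplification of rounding errors are at most $2^{\tO(1)}$. To evaluate it with error $2^{-d}$, it is thus enough to keep $d+\tO(1)$ bits of all values and coefficients. With fast multiplication this is a Boolean circuit of size $\tO(md)$ and depth $\tO(1)$, for $d=O(L)$.

\begin{fact}[Peng and Spielman~\cite{PS14}, with the sparsifier of~\cite{Kou14}]\label{fact:PS}
Let $A$ be the matrix of a connected network with $O(m)$ edges and weights in $[m^{-O(1)},m^{O(1)}]$, and let $c$ be a constant. A tame circuit for an operator $Z$ with $\|Z-A^{-1}\|\le m^{-c}$ can be constructed, with constant probability, in work $\tO(m)$ and depth $\tO(1)$.
\end{fact}
The circuit consists of $O(\log m)$ Richardson steps preconditioned by their approximate inverse chain. Short words suffice for the construction. All matrices in the chain have eigenvalues $m^{\pm O(1)}$, and the defining approximations tolerate error $1/O(\log m)$, so the weights may be rounded to multiples of $m^{-O(1)}$ after each step. A step samples edges with probabilities that are fixed rational expressions in weights and degrees, and then calls the sparsifier, which only compares weights and multiplies them by four.

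The success probability can be amplified by testing. If $E$ has $N$ columns and $v$ is a random sign vector, then $\|Ev\|\ge\|E\|/\sqrt N$ with probability at least $1/2$, as one sees by flipping the sign of the longest column. We apply this to $E=I-AZ$. With $O(\log(mL))$ attempts and tests, the failure probability becomes $(mL)^{-10}$.

\subsection{Tree Coordinates}

Following Vaidya~\cite{Vai91}, take a maximum spanning tree $T$ for the weights $\bw$, rooted at the ground. Let $B$ be the $n\times n$ matrix with columns $\sqrt{\bw_f}\chi_f$, for $f\in T$. For each edge $e$, write $\sqrt{\bw_e}\chi_e=\sum_{f\in T}F_{ef}\sqrt{\bw_f}\chi_f$. Then $F_{ef}=\pm\sqrt{\bw_e/\bw_f}$ if $f$ lies on the tree path of $e$, in which case $\bw_f\ge\bw_e$, and $F_{ef}=0$ otherwise. With $\Omega=\mathrm{diag}(w_e/\bw_e)$,
\[
\sum_ew_e\chi_e\chi_e^\T=BQ_\Omega B^\T,\qquad Q_\Omega=F^\T\Omega F .
\]
The matrix $F$ contains the identity and has entries of absolute value at most one. So $Q=F^\T F$ satisfies $I\preceq Q\preceq m^2I$, and $Q\preceq Q_\Omega\preceq4Q$.

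The maps $B^{-1}$ and $B^{-\T}$ consist of binary shifts and sums over subtrees or root paths. They have norm $2^{O(L)}$, and are computed exactly by prefix-sum circuits of size $\tO(nL)$. It therefore suffices to solve a system in $Q_\Omega$ to $O(L)$ digits.

The map $F$ has a tame circuit. For every upward path $\sigma$ in $T$ whose length is a power of two, let $\bw_\sigma$ be its least weight, and compute $\sum_{f\in\sigma}\sqrt{\bw_\sigma/\bw_f}\,u_f$. This value is a combination of the values of the two halves of $\sigma$, with coefficients at most one. The tree path of $e$ splits into $O(\log n)$ such paths, so $(Fu)_e$ is a combination of their values with coefficients $\pm\sqrt{\bw_e/\bw_\sigma}\in[-1,1]$.

\subsection{A Tame Preconditioner}

\begin{lemma}\label{lem:tame}
There is a tame circuit for an operator $Y_\Omega$ with $\|I-Q_\Omega Y_\Omega\|\le1/16$. It depends on $w$ only in that some of its coefficients are the entries of $\Omega$.
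\end{lemma}
\begin{proof}
Let $\Delta$ be the least power of four that is at least $64m^{10}$. \emph{Band} $j$ consists of the edges with $\Delta^j\le\bw_e<\Delta^{j+1}$, and \emph{window} $j$ is the union of bands $j-1$, $j$ and $j+1$. Let $F_j$ be the submatrix of $F$ with rows and columns in window $j$, and let $Q_j=F_j^\T F_j$. Define $Y$ by letting its column $f$ be $Q_j^{-1}e_f$, extended by zeros, where $j$ is the band of $f$ and $e_f$ is the unit vector.

Contract the edges above window $j$ and delete those below it. As $T$ is a maximum spanning tree, its edges in the window form a spanning forest of the resulting graph. Ground one vertex in each component. This gives a connected network with matrix $A_j=B_jQ_jB_j^\T$, where $B_j$ is defined like $B$. Thus $Q_j^{-1}=B_j^\T A_j^{-1}B_j$.

Fix a tree edge $f$ in band $j$, and let $u$ be column $f$ of $Y$. For $e$ in the window, $(Fu)_e=\sqrt{\bw_e\bw_f}\,\chi_e^\T A_j^{-1}\chi_f$, with incidence vectors taken in the new network. Fact~\ref{fact:basic}b, used with $e$ and $f$ in both orders, gives
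\begin{equation}\label{eq:decay}
|(Fu)_e|\le\min\big(\sqrt{\bw_e/\bw_f},\sqrt{\bw_f/\bw_e}\big).
\end{equation}
In particular $|u_{f'}|\le\sqrt{\bw_{f'}/\bw_f}$ for all tree edges $f'$. Hence $|(Fu)_e|\le n\sqrt{\bw_e/\bw_f}\le n\Delta^{-1/2}$ for $e$ below the window. For $e$ above the window, $(Fu)_e=0$.

Now consider $(Qu)_{f'}=\sum_eF_{ef'}(Fu)_e$. The edges $e$ below the window contribute at most $mn\Delta^{-1/2}$ in absolute value. The edges in the window contribute exactly $(e_f)_{f'}$ if $f'$ is in or below the window. If $f'$ is above it, then by \eqref{eq:decay} they contribute at most $m\sqrt{\bw_f/\bw_{f'}}\le m\Delta^{-1/2}$. Therefore
\[
\|Y-Q^{-1}\|\le\|QY-I\|\le2m^3\Delta^{-1/2}\le m^{-2}/4 .
\]

Dividing the weights of window $j$ by $\Delta^j$ leaves $Q_j$ unchanged and makes them polynomially bounded above and below. Each edge lies in three windows, so Fact~\ref{fact:PS} applies to the direct sum of the rescaled $A_j$. It gives a tame circuit for an operator within $m^{-2}/4$ of $Y$. The symmetric part $\widetilde Y$ of this operator satisfies $\frac12Q^{-1}\preceq\widetilde Y\preceq\frac32Q^{-1}$. So $\widetilde Y$ is a constant-factor preconditioner for every $Q_\Omega$. Since $Q_\Omega$ has condition number at most $4m^2$, we obtain $Y_\Omega$ from $O(\log m)$ Richardson steps with step size $1/6$.
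\end{proof}

\subsection{Doubling the Precision}

We finish with the binary-cascade refinement of Kie{\l}basi\'nski~\cite{Kie81}. Let $d_i=2^i+2$. We build Boolean circuits $\mathcal S_i$ that map any $c$ with $\|c\|\le1$ to a vector $u$ with $\|c-Q_\Omega u\|\le2^{-d_i}$. The circuit $\mathcal S_i$ reads and writes only $O(d_i)+\tO(1)$ leading bits of each entry. Note that $\|u\|\le2$, as $Q_\Omega\succeq I$.

The circuit $\mathcal S_0$ evaluates $Y_\Omega$. With $d=d_i$, the circuit $\mathcal S_{i+1}$ proceeds as follows.
\begin{enumerate}
\item Compute $u_1=\mathcal S_i(c)$.
\item Compute $r$ within $2^{-2d}$ of $c-Q_\Omega u_1$, using the tame circuit for $Q_\Omega$. Then $\|r\|\le2^{1-d}$.
\item Return $u_1+2^{1-d}\mathcal S_i(2^{d-1}r)$.
\end{enumerate}
The new residual is at most $2^{-2d}+2^{1-2d}\le2^{-d_{i+1}}$. The sizes satisfy $|\mathcal S_{i+1}|\le2|\mathcal S_i|+\tO(m2^i)$, and the depth doubles up to an additive $\tO(1)$. For $2^i=\Theta(L)$ we get size $\tO(mL)$ and depth $\tO(L)$. Writing out the circuit takes the same bounds. This proves Lemma~\ref{lem:circuit}. \qed

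\section{Counting Walks with a Fractional Power}\label{sec:lower}

This section proves Lemma~\ref{lem:walks}. Write $p=j_0-\alpha$ with $j_0\in\mathbb Z$ and $0<\alpha<1$. Let $\nu=rR$, and for $0\le i,j<\nu$ put
\[
a_i=2^{\lfloor i/r\rfloor}\Big(1+\frac{i\bmod r}r\Big),\qquad
K_{ij}=c_\alpha\int_0^\infty\frac{t^{-\alpha}\,dt}{(t+a_i^2)(t+1)^{h+1}(t+a_j^2)} .
\]
The matrix $K$ has dimension $rR$, but inverting it loses only $O(hr)$ digits.

\begin{lemma}\label{lem:kernel}
$\lambda_{\min}(K)\ge2^{-O(hr)}$.
\end{lemma}
\begin{proof}
We compare $K$ with the Gram matrix
\[
K^0_{ij}=\int_0^\infty\frac{t^{-1/2}\,dt}{(t+a_i^2)(t+a_j^2)}=\frac\pi{a_ia_j(a_i+a_j)} .
\]
Cauchy's determinant formula gives
\[
\big((K^0)^{-1}\big)_{ii}=\frac{2a_i^3}\pi\prod_{j\ne i}\Big(\frac{a_i+a_j}{a_i-a_j}\Big)^2 .
\]
Since $a_{i+1}/a_i\ge1+1/(2r)$, each fraction in the product has absolute value at most $\coth(|i-j|/(8r))$. Using $\int_0^\infty\ln\coth x\,dx=\pi^2/8$, the product is at most $e^{4\pi^2r}$. Also $a_i\le2^R\le2^r$. Taking the trace of the inverse shows that $\lambda_0=\lambda_{\min}(K^0)\ge2^{-O(r)}$.

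For a unit vector $v$, let $\psi(t)=\sum_iv_i/(t+a_i^2)$, so that $\psi(t)^2\le\nu/(1+t)^2$. The part of $v^\T K^0v=\int t^{-1/2}\psi^2\,dt$ outside $[1/U,U]$ is at most $3\nu U^{-1/2}$. This is at most $\lambda_0/2$ for some $U=2^{O(r)}$. On $[1/U,U]$ we have $t^{-\alpha}(1+t)^{-h-1}\ge(2U)^{-h-2}t^{-1/2}$. Thus $v^\T Kv\ge c_\alpha(2U)^{-h-2}\lambda_0/2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:walks}]
Index the list $\mathcal V$ as $v_{jl}$, with $0\le j<\nu$ and $1\le l\le r$. We build an undirected graph with adjacency matrix $H$, and a diagonal matrix $D$, from three kinds of vertices.
\begin{itemize}
\item There are layers $V_0,\dots,V_h$, each a copy of the vertex set, with diagonal entries $1$. We join $u\in V_{i-1}$ to $v\in V_i$ whenever $(u,v)$ is an arc.
\item For each $(j,l)$ there is a \emph{source} with diagonal entry $a_j^2$, joined to the copy of $v_{jl}$ in $V_0$.
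\item For each $v\in\mathcal V$ and $0\le i<\nu$ there is a \emph{probe} $(v,i)$ with diagonal entry $a_i^2$, joined to the copy of $v$ in $V_h$.
\end{itemize}
Since $\nu^2r\le r^5\le s$, the matrices $D$ and $H$ have $N=O(hs)$ nonzeros in total. Let $\zeta=2^{-cb}$ for a large constant integer $c$, and put $M_0=D-\zeta H$. Then $M=2M_0$ is SDDM with spectrum in $[1,2^{4R}]$. Let $\rho=\lceil h\log_2s\rceil+1$, so that every entry of $G^h$ is less than $2^\rho$. Let $x$ have the value $2^{-\rho l}$ at source $(j,l)$, and zero elsewhere. Then $\|x\|\le1$.

Insert into \eqref{eq:int} the expansion
\begin{equation}\label{eq:neumann}
(M_0+tI)^{-1}=\sum_{k\ge0}\zeta^k(D+tI)^{-1}\big(H(D+tI)^{-1}\big)^k .
\end{equation}
Term $k$ has norm at most $(\zeta N)^k/(1+t)$, and so contributes at most $(\zeta N)^k$ to $M_0^{-\alpha}$. A walk from a source to a probe has at least $h+2$ edges. The walks with exactly $h+2$ edges visit each layer once, and correspond to directed walks of length $h$ in the given graph. Hence
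\[
\Big|\zeta^{-(h+2)}(M_0^{-\alpha}x)_{(v,i)}-\sum_jK_{ij}\,y_{vj}\Big|\le2\zeta N^{h+3},
\qquad\text{where }\ y_{vj}=\sum_{l=1}^r2^{-\rho l}(G^h)_{v_{jl},v}.
\]
The quantities $N^{h+3}$, $\sqrt\nu\,\|K^{-1}\|$ and $2^{\rho r}$ are all $2^{O(b)}$, with constants independent of $c$. Suppose we know $M_0^{-\alpha}x$ within $\zeta^{h+3}$. For large $c$, multiplying the probe values of $v$ by $\zeta^{-(h+2)}K^{-1}$ gives every $y_{vj}$ within $2^{-\rho r-2}$. Rounding recovers $y_{vj}$ exactly, and its digits in base $2^\rho$ are the required entries of $G^h$.

Computing $K$ to $O(b)$ digits, for instance by Taylor expansion on dyadic intervals, and solving these small systems takes time $b^{O(1)}$. It remains to obtain $M_0^{-\alpha}x=2^{-p}M_0^{-j_0}M^px$. This needs a constant number of products with $M_0$ or $M_0^{-1}$, which lose $O(R)$ digits. For $M_0^{-1}$ we use $O(h)$ terms of \eqref{eq:neumann} at $t=0$. Each term takes $O(hs)$ operations on $O(hb)$-bit numbers, which gives the stated time.
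\end{proof}

\appendix

\section{Square Factors for SDD Matrices}\label{app:sdd}

Gremban's double cover~\cite{Gre96} is used in~\cite{CCLPT14} to obtain an $n\times2n$ factor of $M^{-1}$. Because our operators approximate the symmetric root itself, the cover gives square factors.

Split $M=D+A_-+A_+$ into its diagonal, negative and positive parts, and let
\[
\widehat M=\begin{pmatrix}D+A_-&-A_+\\-A_+&D+A_-\end{pmatrix},\qquad J=\frac1{\sqrt2}\begin{pmatrix}I\\-I\end{pmatrix}.
\]
Then $J^\T J=I$ and $\widehat MJ=JM$, and $\widehat M+tI$ is SDDM for every $t>0$. In particular $(M+tI)^{-1}=J^\T(\widehat M+tI)^{-1}J$, which is what Theorem~\ref{thm:word} needs.

For Lemma~\ref{lem:windows}, let $w_{\min}$ be the least edge weight in the network of $\widehat M$. Each eigenvalue of $M$ is a nonzero eigenvalue of $\widehat M$, and so is at least $w_{\min}/(2n)^2$ by Fact~\ref{fact:basic}c. Put $t=\epsilon w_{\min}/(2n)^2$, and let $\widehat C$ be $\epsilon$-accurate for $(\widehat M+tI)^{-\alpha}$. Then
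\[
(M+tI)^\alpha J^\T\widehat CJ-I=J^\T\big((\widehat M+tI)^\alpha\widehat C-I\big)J
\]
has norm at most $\epsilon$. The eigenvalues of $M^\alpha(M+tI)^{-\alpha}$ lie in $[1-\epsilon,1]$. Hence $J^\T\widehat CJ$ is $2\epsilon$-accurate for $M^{-\alpha}$.

\section{Exact Sampling}\label{app:exact}

We prove Corollary~\ref{cor:exact} by rejection with a lazily evaluated test, as in the series method~\cite{Dev86}. Multiplying a sample by $M$ raises $p$ by two, and $p=0$ is trivial, so assume $-2<p<0$. Theorem~\ref{thm:free} with $\epsilon_0=n^{-3}$, followed by a rescaling, gives a square matrix $C$ with
\[
M^p\preceq CC^\T\preceq e^{2\epsilon_0}M^p .
\]
Draw $z\sim\mathcal N(0,I_n)$ and $\xi\sim\mathcal N(0,I_2)$, and put $x=Cz$ and $\Phi=x^\T M^{-p}x$. Then $\|z\|^2\le\Phi\le2\|z\|^2$. Accept $x$ if $\Phi<\|z\|^2+\|\xi\|^2$, and otherwise start again.

Given $z$, the acceptance probability is $e^{-(\Phi-\|z\|^2)/2}$. An accepted $x$ therefore has density proportional to $e^{-\Phi/2}$, which is $\mathcal N(0,M^p)$. A trial succeeds with probability $\det M^{p/2}/|\det C|\ge e^{-1/n^2}$. This gives the expected number of Gaussians.

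We decide the test in rounds $i=1,2,\dots$. Round $i$ applies Theorem~\ref{thm:free} with exponent $-p$ and error $2^{-i}$ to get a factor $C_i$, and computes $\|C_i^\T x\|^2$. This is within a factor $e^{\pm2^{-i}}$ of $\Phi$.

The estimate can be made certain. For each solve in \eqref{eq:Z}, with right-hand side $v$, we check that the residual is at most $2^{-6q}\|v\|$, and redo the solve if it is not. Each system matrix is at least $I$, so a vector that passes is the image of $v$ under some matrix satisfying the norm bound in \eqref{eq:Z}. That bound is all the error analysis uses. The system matrices have norm $m^{O(1)}\Gamma$, so the check changes the number of iterations only by a constant factor.

The density of $\|\xi\|^2$ is bounded. Hence the test is still undecided after round $i$ with probability $O(2^{-i}\,\mathbb E\|z\|^2)=O(n2^{-i})$. Round $i$ has expected work $m\,\mathrm{poly}(i,\log n)$ and expected depth $\mathrm{poly}(i,\log n)$. Summing over $i$ completes the proof. \qed

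\section{Exponents Below $-2$}\label{app:threshold}

\begin{proposition}
Fix $p<-2$ and put $\theta=\min(1/2,-p/2-1)$. Let $A\succeq I$ be SDD, let $\|b\|_1\le1$ and $\Lambda\ge1$, and consider the SDD matrix
\[
M=\begin{pmatrix}\Lambda A+\mathrm{diag}|b|&-b\\-b^\T&2\end{pmatrix}.
\]
If $CC^\T\approx_1M^p$ and $x=(u,u_0)=CC^\T e_{n+1}$, then $\|A(\Lambda u/u_0)-b\|=O(\Lambda^{-\theta})$.
\end{proposition}
As $\Lambda$ is arbitrary, Theorem~\ref{thm:free} for such a $p$, even at constant $\epsilon$, would solve $Ay=b$ to any accuracy in $m\,\mathrm{polylog}(n)$ real operations.

\begin{proof}
We have $M\succeq\mathrm{diag}(\Lambda I,1)\succeq I$. Hence $\|M^{-p/2}x\|\le\|M^{-p/2}C\|\,\|C\|\le e$. Jensen's inequality gives $u_0\ge2^p/e$. Let $\Pi$ be the projection onto the first $n$ coordinates. Then $\|\Pi M^{-1/2}\|\le\Lambda^{-1/2}$, so Fact~\ref{fact:basic}a gives $\|\Pi M^{-\sigma}\|\le\Lambda^{-\theta}$ for all $\sigma\ge\theta$. Thus both $u=\Pi x$ and $\Pi Mx=\Lambda Au+\mathrm{diag}|b|\,u-u_0b$ have norm at most $e\Lambda^{-\theta}$. Dividing by $u_0$ gives the claim.
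\end{proof}

\section{Error of the Interpolation}\label{app:interp}

\begin{proof}[Proof of Lemma~\ref{lem:interp}]
We have
\[
1-(x+\tau)\sum_j\frac{\phi_j(\tau)}{x+\tau_j}=\prod_j\frac{\tau_j-\tau}{\tau_j+x},
\]
because both sides are polynomials in $\tau$ of degree at most $q$ that vanish at the nodes and equal one at $\tau=-x$. Since $\tau_j\in[3/2,2]$, every factor has absolute value at most $1/2$ in both stated ranges. For $\tau\in[0,2]$ we have $|\phi_j(\tau)|\le(4q)^{q-1}/((j-1)!\,(q-j)!)$. These bounds sum to $(8q)^{q-1}/(q-1)!\le(8e)^q\le2^{5q}$.
\end{proof}

\end{document}
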